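# CHARACTERIZING CURVES BY $g+5$ ODD THETA-CHARACTERISTICS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X\subset\mathbb P^{g-1}$ be a nonsingular complex canonical curve of genus $g$. If $\theta$ is a theta-characteristic with $h^0(\theta)=1$, twice its effective divisor is cut by a hyperplane $H_\theta$. In this paper these are the *theta-hyperplanes* of $X$. A general curve has $2^{g-1}(2^g-1)$ of them, one for each odd $\theta$. Caporaso and Sernesi [CS2] proved that two general curves of genus $g\ge4$ coincide if they share all their theta-hyperplanes. We find, in large genus, the exact number of hyperplanes that is needed.

Call $\theta_1,\dots,\theta_n$ *independent* if the differences $\theta_i-\theta_n$, $i<n$, are linearly independent in $J(X)[2]$. Our result is the following (Theorem 6.1.1 and Proposition 6.2.1).

**Main Theorem.** *Let $X$ be a general canonical curve of genus $g\ge60$, and let $\theta_1,\dots,\theta_{g+5}$ be any independent odd theta-characteristics of $X$. If $H_{\theta_1},\dots,H_{\theta_{g+5}}$ are theta-hyperplanes of a nonsingular canonical curve $X'$, then $X'=X$.*

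*The number $g+5$ is optimal: any $g+4$ theta-hyperplanes of $X$ are theta-hyperplanes of some other nonsingular canonical curve.*

We assume neither that $X'$ is general nor anything about which of its characteristics give the hyperplanes. Since $k$ characteristics span an affine space with at most $2^{k-1}$ points, the theorem applies to all but a fraction $2^{6-g}$ of the sets of $g+5$ theta-hyperplanes.

Theta-hyperplanes are the Gauss images of the nonsingular 2-torsion points of a symmetric theta divisor. The proof therefore also gives a Torelli statement.

**Theorem.** *Let $X$ be a general curve, and $X'$ any nonsingular curve, of genus $g\ge60$. Suppose that the Gauss images of $g+5$ affinely independent such points for $X$ are projectively equivalent to the Gauss images of some $g+5$ such points for $X'$. Then $X\cong X'$.*

We do not settle the cases of genus below 60, of dependent characteristics, or of special $X$.

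From [CS2] we take the plan of degenerating $X$ and identifying the stable limit of $X'$. There the limit is recognized from multiplicities in the full configuration. These are not available here, and we use instead the fact that moduli spaces of curves are of general type.

Section 2 establishes general position properties of theta-hyperplanes. Section 3 shows, by counting boundary divisors, that certain moduli spaces cannot dominate others. We then let $X$ acquire a node lying on all but two of the hyperplanes. In Sections 4 and 5 we recover the nodal curve from the limit configuration, by means of a surface in $\mathbb P^3$ analogous to Weddle's surface in genus 2. In particular, the limit configurations form a variety that is not uniruled. This forces the limit of $X'$ to vary in a divisor, which is identified in Section 6.

In low genus more is known. Aronhold recovered a plane quartic from seven bitangents with prescribed characteristics [D, Ch. 6]; see [CS1] and [L1] for the set of all bitangents. General curves of genus 4 to 7 are reconstructed explicitly in [L2], [L3] and [CL], and the genus 4 method of [HPS] uses twenty tritangent planes. Grushevsky and Salvati Manni [GS] recover a general principally polarized abelian variety from the gradients of all odd theta functions.

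**1.1. Notations and conventions.** Let $\Lambda=\mathbb F_2^{2g}$, with a symplectic form $\langle\ ,\ \rangle$ and symplectic group $Sp$. A *characteristic* is a quadratic form $\theta$ on $\Lambda$ with this polar form. We write $\theta+v$ for $\theta+\langle v,\cdot\rangle$; it has the parity of $\theta$ exactly when $\theta(v)=0$.

A *tuple* $T$ is an ordered set of distinct odd characteristics. We denote by $W_T$ the span of their differences, and by $G_T\subset Sp$ the subgroup fixing each of them. The *rank* of a subspace is the rank of $\langle\ ,\ \rangle$ on it, and the rank of $T$ is that of $W_T$. The *Gram matrix* of $T$, based at $\theta_0\in T$, is $(\langle\theta_i-\theta_0,\theta_j-\theta_0\rangle)_{i,j\ne0}$. A *splitting* is an orthogonal decomposition into two nonzero subspaces.

Let $\mathcal M=\mathcal M_g$ be the moduli space of curves with level 2 structure, and $\overline{\mathcal M}$ the normalization of $\overline M_g$ in its function field. The Hodge class is $\lambda$. A level structure identifies characteristics with theta-characteristics.

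**1.2. Quadratic spaces.** For a subspace $W$ of a nondegenerate quadratic space $(\Lambda,q)$, let $G_W\subset O(q)$ be its pointwise stabilizer, and let $c$ be its codimension. By Witt's theorem, isometries between subspaces extend. Hence independent tuples with the same Gram matrix are conjugate under $Sp$. We need three further facts.

**(Q1)** A $w$-dimensional subspace of $\Lambda$ has rank at least $2(w-g)$. Every $w$-dimensional quadratic space of rank at least $2(w-g)+2$ embeds in $\Lambda$. To see this, complete it to a nondegenerate space; there remains room to adjust the Arf invariant.

**(Q2)** If $v\notin W$, then $|G_Wv|\ge2^{c/2-2}$. Indeed, the orbit consists of the vectors $v+u\notin W$ with $u\in W^\perp$ and $q(u)+\langle v,u\rangle=0$. This form vanishes on a subspace of dimension at least $c/2-1$, and one more linear condition ensures $v+u\notin W$.

**(Q3)** $|G_W|\le2^{c(c-1)/2+3}$. If $W^\perp$ is nondegenerate, the form above has at most $2^{c-1}(1+2^{-c/2})$ zeros. If it is degenerate and $c\ge2$, choose $v\notin W$ so that the form is nonzero on the radical; it then has $2^{c-1}$ zeros. Now use induction and $2\prod_{i\ge1}(1+2^{-i})<8$.

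**1.3. Quoted results.**

**(F1)** For $g\ge5$, the Picard group of the stack $\mathcal M_g$ is generated modulo torsion by $\lambda/4$ [Pu]. The Satake boundary has codimension at least 2, so every prime divisor has class $w\lambda$ with $w\ge1/4$.

**(F2)** For $g\ge3$, the Picard group of the generic curve over $k=\mathbb C(\mathcal M_g)$ is generated by a theta-characteristic and the 2-torsion [Ha]. Hence *a pencil of canonical divisors defined over $k$ has no base points*: otherwise its moving part would be a theta-characteristic with $h^0\ge2$.

**(F3)** For $\gamma\ge24$, $\overline M_\gamma$ is of general type [HM], [EH]. For $\gamma\ge59$ and $i\ge2$, a desingularization carries a nonzero $m$-canonical form, for some $m>0$, vanishing to order at least $m$ along $\Delta_i$. This follows from the formula $K=13\lambda-2\delta_0-3\delta_1-2\sum_{i\ge2}\delta_i$, the extension theorem of [HM], and the effective divisors $a\lambda-\sum b_i\delta_i$ of [EH], which have $a<13b_0/2$ and $b_i\ge3b_0/2$ for $i\ge1$.

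**(F4)** On a projective variety with quotient singularities, a divisorial valuation whose residue field is not uniruled is the order along a prime divisor. This holds because the fibres of a resolution are rationally chain connected [HMc].

**(F5)** For a family $\pi$ of nonsingular curves over a complete curve, $\omega_\pi$ and $\pi_*\omega_\pi^2$ are nef, and $\omega_\pi$ is ample unless the family is isotrivial [Ar], [ACG].

## 2. Theta-hyperplanes over the moduli space

**2.1. The boundary.** The boundary components of $\overline{\mathcal M}$ are the $\Delta_\eta$, for $0\ne\eta\in\Lambda$, and the $\Delta_{\Lambda_1,\Lambda_2}$, for unordered splittings. The general point of $\Delta_\eta$ is an irreducible nodal curve with vanishing cycle $\eta$. The transvection in $\eta$ fixes $\Delta_\eta$ pointwise.

The variety $\overline{\mathcal M}$ and the normalizations of these divisors have quotient singularities, by Abhyankar's lemma. Each normalization has in turn boundary divisors, where a second node appears. They are indexed as follows.

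- For $\Delta_{\Lambda_1,\Lambda_2}$: by the nonzero vectors and the ordered splittings of either $\Lambda_j$.
- For $\Delta_\eta$: by the vectors of $\eta^\perp\setminus\langle\eta\rangle$, the splittings with $\eta\in\Lambda_1$, and the unordered splittings of $\eta^\perp/\eta$.

Indeed, in each case the mapping classes preserving the vanishing cycles surject onto the stabilizer of these data in $Sp$. All other prime divisors will be called *interior*.

**2.2. General position.** Choose a symplectic homology basis $A_j,B_j$, with period matrix $\tau$. To $\theta$ corresponds the theta function
$$\vartheta_\theta(z)=\sum_{k\in\mathbb Z^g+\varepsilon/2}\exp\bigl(\pi i\,k\cdot\tau k+2\pi i\,k\cdot(z+\delta/2)\bigr),\qquad\varepsilon_j=\theta(A_j).\tag{1}$$
For odd $\theta$, its gradient $l_\theta$ at $0$ is nonzero exactly when $h^0(\theta)=1$, and is then an equation of $H_\theta$ [Fa].

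Put $s_j=e^{\pi i\tau_{jj}}$. If $A_1=\eta$, then $s_1$ is a local equation of $\Delta_\eta$, and the *normalized gradient* $s_1^{-\varepsilon_1/4}l_\theta$ is holomorphic there. Such limits were studied geometrically in [C]. For the nonvanishing of determinants of gradients on Siegel space, compare [SM].

**Proposition 2.2.1.** *Let $I$ be a set of at most $g$ odd characteristics, $g\ge3$.*

*(a) On a general curve the $l_\theta$, $\theta\in I$, are linearly independent.*

*(b) The same holds for the normalized gradients at a general point of $\Delta_\eta$, provided that no two members of $I$ differ by $\eta$ and that $\theta_1(\eta)=1$ for some $\theta_1\in I$.*

*Proof.* Part (a) follows from (b) with a suitable $\eta$. In (b) we may assume $|I|=g$.

A vector outside $\langle\eta\rangle$ lies in at most a fraction $1/(2^{g-1}+1)$ of the Lagrangian subspaces containing $\eta$. Since $\binom g2\le2^{g-1}$, one of them, $L$, contains no difference of two members of $I$. The restrictions $\theta|_L$ are then distinct linear forms. Let $\theta_1,\dots,\theta_\rho$ give a basis of their span.

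Take $A_1=\eta$ and a basis $A_2,\dots,A_g$ of $\ker\theta_1|_L$ with $\theta_i(A_j)=\delta_{ij}$ for $2\le i\le\rho$. All the vectors $\varepsilon$ are then supported in $\{1,\dots,\rho\}$. That of $\theta_1$ is $e_1$, and that of $\theta_i$ is $e_i$ or $e_i+e_1$.

Pinch all the $A_j$, obtaining $\mathbb P^1$ with general pairs $p_j,q_j$ identified. Then $s_j\to0$, while for $i\ne j$ the number $e^{2\pi i\tau_{ij}}$ tends to the cross-ratio of $p_i,q_i,p_j,q_j$. Let $f_\theta(z_1,\dots,z_\rho)$ be the limit of $\vartheta_\theta/\prod s_j^{\varepsilon_j/4}$, and put $t_j=(\tau_{1j},\dots,\tau_{\rho j})$. Divide each $l_\theta$ by $\prod s_j^{\varepsilon_j/4}$ and, for $j>\rho$, divide its $j$-th entry by $4\pi is_j$. By (1), the limit is
$$\bigl(\partial_1f_\theta(0),\dots,\partial_\rho f_\theta(0),\ \pm f_\theta(t_{\rho+1}),\dots,\pm f_\theta(t_g)\bigr).$$
It suffices to show that the matrix with these rows is invertible.

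Its first $\rho$ columns are independent. In the rows $\theta_1,\dots,\theta_\rho$ they form a triangular matrix whose diagonal entries are nonzero multiples of $1$ or of $e^{\pi i\tau_{1i}/2}\pm e^{-\pi i\tau_{1i}/2}$.

The function $f_\theta(t_j)$ is not identically zero. To see this, fix $i_0$ in the support of $\varepsilon$ and let $q_i\to p_i$ for all other $i$ in the support. The $\tau_{ik}$, $k\ne i$, tend to integers, which can be prescribed by moving the points around one another. Take $\tau_{ii_0}\to\delta_i$ and the others $\to0$. Since $\theta$ is odd, the limit is a nonzero multiple of $\sin\pi\tau_{i_0j}$.

When $p_j$ circles $p_i$, the function $f_\theta(t_j)$ is multiplied by $(-1)^{\varepsilon_i}$. These characters are distinct, so the $g$ functions $f_\theta(t_j)$ of $(p_j,q_j)$ are linearly independent. Thus each of the remaining columns can be chosen outside the span of the preceding ones. ∎

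**2.3. Interior divisors.** At a general point of a prime divisor of $\mathcal M$, each $H_\theta$ has a well defined limit. It cuts twice a divisor of $|\theta|$, so distinct characteristics give distinct limits.

**Proposition 2.3.1.** *Let $g\ge60$ and let $D\subset\mathcal M$ be a prime divisor. At a general point of $D$, the hyperplanes of $g+1$ independent odd characteristics have no common point.*

*Proof.* Suppose they have one. Choose a subset $I$ of $g$ characteristics whose hyperplanes have the same intersection, and let $\theta$ be the remaining one. Let $I^*$ be the set of all odd characteristics whose hyperplanes contain this intersection along $D$.

The determinant of the gradients of $I$ is a modular form of weight $g/2+1$. It is nonzero by 2.2.1 and vanishes on $D$. By (F1), its divisor has at most $2g+4$ components. So a subgroup of $G_I$ of index at most $2g+4$ preserves $D$, and hence $I^*$. Applying (Q2) to the orbit of $\theta$ gives
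$$|I^*|\ge2^{(g-3)/2}/(2g+4)\ge\max(2^{14},128g).$$

Let $x(v)$ be the mean of $(-1)^{\theta'(v)}$ over $\theta'\in I^*$. Then $x(0)=1$ and $\sum_vx(v)^2=4^g/|I^*|$. Averaging over $Sp$, we find a splitting with $\dim\Lambda_1=6$ and $\sum_{0\ne v\in\Lambda_1}x(v)^2\le63/|I^*|$. Hence $\sum_{0\ne v\in\Lambda_1}|x(v)|\le1/2$. By Fourier inversion, each of the 64 characteristics of $\Lambda_1$ is the restriction of at least $|I^*|/128\ge g$ members of $I^*$.

Let $R\subset\Delta_{\Lambda_1,\Lambda_2}$ be the locus of curves $Y_1\cup Y_2$, where $(Y_2,p_2)$ is a fixed general pointed curve and $(Y_1,p_1)$ is any nonsingular pointed curve of genus 3. On $R$ the theta functions are products. The members of $I^*$ that are odd on $Y_1$ give gradients spanning $H^0(\omega_{Y_1})$, since the 28 odd gradients of $Y_1$ span. Those restricting to a nonvanishing even characteristic of $Y_1$ give gradients spanning $H^0(\omega_{Y_2})$, by 2.2.1. Therefore $\overline D\cap R=\emptyset$.

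By (F1), the class of $\overline D$ on $R$ is $w\lambda+b\,\Delta_{\Lambda_1,\Lambda_2}$ with $w>0$. The complete curve obtained by moving $p_1$ gives $b=0$. A complete curve in $R$ on which $Y_1$ varies then gives $w=0$, a contradiction. ∎

**2.4. Free tuples.** Embedded canonical curves depend on $(g+4)(g-1)$ parameters, as do $g+4$ hyperplanes. Call a tuple of length $g+4$ *free* if the map sending an embedded curve with level structure to the corresponding hyperplanes is dominant, hence generically finite. By Aronhold's theorem [D, Ch. 6], an Aronhold set in genus 3 is free. Its Gram matrix has all off-diagonal entries equal to 1, and is nonsingular.

Let $\kappa_0,\kappa_1,\kappa_2$ be the even characteristics in genus 1, and $\kappa$ the odd one.

**Lemma 2.4.1.** *Let $(\theta_i)$ be a free tuple in genus $g-1\ge3$, let $a,b,c$ be three indices, and let $\beta$ be an even characteristic. Then the following tuple is free in genus $g$:*
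$$(\theta_a,\kappa_1),\quad(\theta_b,\kappa_2),\quad(\theta_c,\kappa_2),\quad(\theta_i,\kappa_0)\ (i\ne a,b,c),\quad(\beta,\kappa).$$

*Proof.* Smooth the union of a general curve $Y$ and an elliptic curve attached at $p\in Y$. For a suitable smoothing parameter $t$, the off-diagonal block of the period matrix is $t\,\omega(p)+O(t^2)$, where $\omega$ is the vector of normalized differentials of $Y$ [Fa, Ch. III].

Divide the last coordinate of each gradient by a suitable constant times $t$. By the heat equation, the hyperplane of $(\beta,\kappa)$ tends to $(0,1)$. That of $(\theta_i,\kappa_j)$ tends to $(l_i,\,e_jl_i(p))$, where $e_j=\vartheta''_{\kappa_j}(0)/\vartheta_{\kappa_j}(0)$. A change of coordinates replaces $e_j$ by $e_j-e_0$.

The $l_i$ are general. The ratio $(e_1-e_0)/(e_2-e_0)$ is a Legendre modulus of the elliptic curve, and $l_b(p)/l_c(p)$ varies with $p$. So these limits and their projective transforms are dense in the irreducible hypersurface of configurations where the $g$ hyperplanes of type $\kappa_0$ are concurrent. The closure of the image is irreducible and contains this hypersurface. By 2.2.1 it is not contained in it. ∎

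**Proposition 2.4.2.** *For $g\ge57$, every independent tuple of length $g+4$ and rank at least 8 is free.*

*Proof.* Base all Gram matrices at an index other than $a,b,c$. The construction of 2.4.1 adds 1 to the entries $(a,b)$, $(a,c)$ and their transposes, which we call a *toggle*. It then adds a row and a column.

Call a matrix *free* if it is the Gram matrix of a free independent tuple. If a free matrix has rank at least 10, then (Q1) lets us choose $\beta$ so that the new row is arbitrary and independence is preserved. It therefore suffices to pass from the given matrix to a free one by *moves*, each deleting an index and making a toggle, so that every matrix produced has rank at least 10.

*There is a nonsingular free matrix $A_0$ of size 12.* Given a nonsingular free matrix $A$, apply 2.4.1 twice with the same $a,b,c$. Choose the first $\beta$ so that independence is preserved. This excludes at most a quarter of all characteristics, whereas more than half are even.

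The final matrix is $A$ with two more rows and columns. Let $u$ be the projection of the last but one vector onto the orthogonal complement of the preceding ones. The final matrix is nonsingular exactly when the last vector is not orthogonal to $u$. The component of $u$ in the intermediate genus is nonzero, by independence. So this is a nonconstant affine condition on the second $\beta$, and some even $\beta$ satisfies it. Starting from an Aronhold set, three such double steps give $A_0$.

*Reduction to $A_0$.* The given matrix has size at least 60. Reserve a set $P$ of 8 indices with nonsingular principal block, a set $C$ of 12 further indices, and three more indices $a,b,z$.

Toggling $(a,b),(a,z)$ changes the Pfaffian of the block $P\cup\{a,b\}$. So after at most one move this block has rank 10. Next, by at most $\sum_{k=1}^{11}\lceil k/2\rceil=36$ moves with toggles inside $C\cup\{z\}$, turn the block $C$, row by row, into a toggle of $A_0$. That block has rank at least 10. So far only unreserved indices need be deleted.

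Now delete all indices outside $C\cup\{z\}$, toggling in row $z$ each time. Finally delete $z$ and toggle to $A_0$. ∎

## 3. Counting boundary divisors

The goal of this section is Proposition 3.3.1. Throughout, $g\ge60$, $r=g+4$ and $Q=2^{r(r+1)/2}$.

**3.1. Orbits of splittings.**

**Lemma 3.1.1.** *Let $W$ be a subspace of dimension $w$ in a nondegenerate quadratic space of dimension $2\gamma\le2g$. The number of $G_W$-orbits of ordered splittings $(\Lambda_1,\Lambda_2)$ is at most $2^{-34}Q$ in each of these cases:*

*(a) $w<r$;*

*(b) $w=r$ and $\gamma\le g-3$;*

*(c) $w=r$, and $\Lambda_1$ is required to contain a given nonzero vector of $W$.*

*Proof.* By Witt's theorem, an orbit is determined by the dimension and Arf invariant of $\Lambda_1$, the subspaces $K_j=W\cap\Lambda_j$, and the form $q\circ\mathrm{pr}_1$ on $W$. Put $k_j=\dim K_j$, $k=k_1+k_2$ and $e=k_1-k_2$.

Given the $K_j$, two such forms differ by a form on $W/(K_1+K_2)$. So there are at most $2^{(w-k)(w-k+1)/2}$ of them. Since $|GL_j(\mathbb F_2)|\ge2^{j^2}/4$, there are at most $16\,P\,2^{wk-k_1^2-k_2^2}$ pairs $(K_1,K_2)$. Here $P$ is the probability that $k_1$ random vectors of $W$ are orthogonal to $k_2$ others. If $\nu\le g$ is the number of possible values of $\dim\Lambda_1$, the number of orbits is at most
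$$32\cdot2^{w(w+1)/2}\sum_{k_1,k_2}\nu\,P\,2^{-k/2-e^2/2}.$$
We use that $\sum2^{-(e-x)^2/2}<1.6$ for every real $x$, when $e$ runs over the integers of one parity.

In case (a), taking $P\le1$ gives the bound $180g\,2^{-r}Q$. In case (c), we may replace $P$ by $2^{k_1-r}$, which bounds the proportion of subspaces $K_1$ containing the given vector. This gives $64g(r+1)2^{-r}Q$. Both bounds are below $2^{-34}Q$.

In case (b), the inequalities $\dim\Lambda_1\ge r-k_2$ and $\dim\Lambda_2\ge r-k_1$ give $k\ge14$ and $\nu\le k/2-6$. Also $W$ has rank at least 14. Say $k_1\le k_2$, so that $k_2\ge7$, and put $j=\min(k_1,7)\ge7-|e|/2$.

Choose $j$ random vectors in turn. Each one increases their rank modulo the radical of $W$, except with probability at most $2^{-8}$. Each increase multiplies by $2^{-7}$ the probability that seven further random vectors are orthogonal to them. Hence $P\le(2^{-7}+2^{-8})^j\le2^{-42+3|e|}$. Finally,
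$$\sum_e2^{3|e|-e^2/2}<73,\qquad\sum_{k\ge14}(k/2-6)2^{-k/2}<\tfrac1{16},$$
with $e$ of fixed parity. The number of orbits is thus below $146\cdot2^{-42}Q<2^{-34}Q$. ∎

**3.2. Interior divisors over the boundary.**

**Lemma 3.2.1.** *Let $N$ be $\overline{\mathcal M}$, or the normalization of some $\Delta_\eta$, or that of some $\Delta_{\Lambda_1,\Lambda_2}$ with both genera at least 3. Let $f:N\dashrightarrow\overline M_\gamma$ be dominant, with $\gamma=g-1$ or $g$, and let $i\ge2$. At most $2^{3g}$ interior divisors of $N$ dominate $\Delta_i$.*

*Proof.* We work with stacks. The interior of $N$ is finitely covered by an open subset of a space $C$, or of a product of two spaces $C$, of the following kind. For some $3\le h\le g$ and $k\le2$, $C$ is an étale cover of degree at most $4^h$ of the $k$-th fibre power of the universal curve over $\mathcal M_h$, with connected fibres over $\mathcal M_h$. (For $\Delta_\eta$, the cover parametrizes the halves of $p-q$ in the Jacobian.)

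Let $\omega$ be the sum of the $k$ relative canonical classes. By (F5), $\Omega_C$ is nef on complete curves. Its determinant is $13\lambda+\omega$.

Pull back the form of (F3). In the product case, restrict it to a general slice in either direction and take a nonzero component; every divisor meets one of the two slices. We obtain a nonzero section of $\Omega_C^{\otimes a}$, with $a\le3gm$, vanishing to order at least $m$ along the divisors $D_j\subset C$ to be counted.

On a complete curve, a line subbundle of $\Omega_C^{\otimes a}$ has degree at most $a\,\mu_{\max}(\Omega_C)\le a\deg\Omega_C$. Hence, for every complete curve $B$ through a general point,
$$\sum_jD_j\cdot B\le3g\,(13\lambda+\omega)\cdot B.\tag{2}$$

A divisor dominating $\mathcal M_h$ meets one of the $k$ curves obtained by moving a single point. By (2) there are at most $12g^24^g$ such $D_j$.

The other $D_j$ are pulled back from $\mathcal M_h$. Let $B_0\subset\mathcal M_h$ be a general complete intersection of multiples of $\lambda$ in the Satake compactification; it is a complete curve. Over it, let $B$ be a general complete intersection of multiples of $\omega$, or $B=B_0$ if $k=0$. As $\kappa_1=12\lambda$, the ratio $(\omega\cdot B)/(\lambda\cdot B)$ is $12/(2h-2)$ for $k=1$ and $36/(2h-2)$ for $k=2$. So it is at most 9, and (2) gives
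$$\sum D_j\cdot B_0\le66g\,\lambda\cdot B_0.$$

For $h\ge5$, each term is at least $\frac14\lambda\cdot B_0$ by (F1). For $h=3,4$, each term is at least $2^{-53}\lambda\cdot B_0$. Indeed, the eighth powers of the theta constants define a finite morphism with hyperplane class $4\lambda$, so $D_j\cdot\lambda^{3h-4}\ge2^{-17}$. On the other hand $\lambda^{3h-3}<1$ on $\overline M_h$ [Fb], and $|Sp_{2h}(\mathbb F_2)|<2^{36}$.

The total number is therefore at most $2(12g^24^g+66g\,2^{53})<2^{3g}$. ∎

**3.3. Dominant maps.** We shall use that a variety generically finite over a non-uniruled one is not uniruled. In particular, by (F3), a boundary stratum is not uniruled if all components of its general curve have geometric genus at least 24.

**Proposition 3.3.1.** *Let $T,T'$ be tuples of length $g+5$, with $T$ independent.*

*(a) If $\mathcal M/G_{T'}$ dominates $\mathcal M/G_T$ by a rational map, then $T'$ is independent.*

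*(b) Let $\eta\notin W_T$. Let $G\subset Sp$ fix $\eta$ and contain the stabilizer of $(T,\eta)$ with index at most 2. Suppose that a boundary component $D$ of $\overline{\mathcal M}$ admits a dominant rational map to $\Delta_\eta/G$ which is invariant under the stabilizer of $D$ in $G_{T'}$. Then $D=\Delta_{\eta'}$ with $\eta'\notin W_{T'}$.*

*Proof.* Consider the splittings with $\dim\Lambda_2=2j$, where $j=\lfloor g/2\rfloor$. There are at least $2^{4j(g-j)}$ ordered ones. So there are at least $2^{g^2-1}$ unordered ones, and at least $2^{g^2-g-1}$ with $\eta\in\Lambda_1$. By (Q3),
$$|G_T|\le2^{(g-4)(g-5)/2+3},\qquad|G|\le2^{(g-5)(g-6)/2+4}.$$
In both cases we obtain at least $2^{(g^2+9g)/2-20}=2^{-30}Q$ distinct divisorial valuations on the target. Their residue fields are not uniruled. They all lie over one divisor $\Delta_i$, $i\ge2$, of $\overline M_g$ in case (a) and of $\overline M_{g-1}$ in case (b).

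Suppose that the conclusion fails, and let $N$ be $\overline{\mathcal M}$ or the normalization of $D$, respectively. If $D=\Delta_{\Lambda_1,\Lambda_2}$, then both genera are at least 3. This is because the target is not uniruled, whereas the spaces of pointed curves of genus 1 or 2 with level 2 structure are rational.

Extend each valuation to $N$. By (F4) we get $2^{-30}Q$ prime divisors of $N$, no two conjugate under the stabilizer of $N$ in $G_{T'}$. By 3.2.1, at most $2^{3g}$ of them are interior.

By 2.1, the boundary divisors of $N$ form at most $4^g+2\cdot2^{-34}Q$ orbits:

- For $N=\overline{\mathcal M}$ and dependent $T'$, apply 3.1.1(a).
- For $D=\Delta_{\Lambda_1,\Lambda_2}$, apply 3.1.1(a) or (b) to the projection of $W_{T'}$ to each $\Lambda_j$.
- For $D=\Delta_{\eta'}$ with $\eta'\in W_{T'}$, apply 3.1.1(a) or (c). Every splitting of $\eta'^\perp/\eta'$ comes from one of $\Lambda$ with $\eta'\in\Lambda_1$.

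Since $2^{3g}+4^g+2^{-33}Q<2^{-30}Q$, this is a contradiction. ∎

## 4. A surface in $\mathbb P^3$

**4.1.** In this section $Y$ is a very general curve of genus $h\ge5$. We fix an independent tuple of length $m=h+4$ and rank at least 8, with differentials $l_1,\dots,l_m$. They embed $V=H^0(\omega_Y)^*$ in $\mathbb C^m$. Let $b_1,\dots,b_m\in\mathbb C^m/V$ be the images of the unit vectors. By 2.2.1, any four of them are a basis.

The equations
$$c_i^2=l_i(p)\,l_i(q),\qquad(c_1:\dots:c_m)\in\mathbb P^{m-1},$$
define, after normalization, an étale cover $S$ of $\mathrm{Sym}^2Y$ with group $\Gamma=\{\pm1\}^m/\pm1$. Its pull-back $\widetilde S$ to $Y\times Y$ is connected, by independence. The surface $S$ contains no rational curve. Define
$$\varphi:S\dashrightarrow\mathbb P^3=\mathbb P(\mathbb C^m/V),\qquad\varphi=\sum c_ib_i.$$

Over the diagonal we have $c_i=\pm l_i(p)$. So its preimage is a disjoint union of curves $R_J\cong Y$, where $J$ is the set of minus signs, taken up to complement. If $J$ and its complement are nonempty, then $\varphi$ restricts on $R_J$ to
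$$p\longmapsto\sum_{i\in J}l_i(p)\,b_i.$$

By (F2), $\varphi$ is regular along $R_{ij}$, and maps it onto the line $b_ib_j$. For $|J|=3$, it maps $R_J$ birationally onto a plane curve $Y_J$. Otherwise, $J(Y)$ being simple, the map would factor through a pencil $A$ with $\omega_Y-2A$ effective, against the Gieseker–Petri theorem.

**Lemma 4.1.1.** *If $|J|=2$ or $3$, no curve of $S$ other than $R_J$, and possibly $R_\emptyset$, is mapped onto $\varphi(R_J)$.*

*Proof.* We work on $\widetilde S$. Let $F_1,F_2$ be the pull-backs of the fibres of $Y\times Y$. Then $F_i\cdot R_K=1$ and $R_K^2=2-2h$.

Since the tuple has rank at least 8, the orthogonal complement of its differences has rank at least 2. So there are two loops in $Y$ that meet once transversally and have trivial monodromy in $\Gamma$. Their product lifts to tori in $\widetilde S$, one for each $K$. The torus of index $K$ has intersection number $\pm1$ with $R_K$, and $0$ with $F_1$, $F_2$ and the other $R_{K'}$. In particular, the classes $F_1,F_2,R_K$ are linearly independent.

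They also span the rational Néron–Severi group. Indeed, the Hodge classes of $Y\times Y$ have rank 3. Each nontrivial character $\chi$ of $\Gamma$ contributes $H^1(Y,\chi)^{\otimes2}$ to $H^2(\widetilde S)$. The Hodge classes of this summand have rank 1, because a very general Prym variety specializes to a very general Jacobian [B] and so has endomorphism ring $\mathbb Z$. Thus every curve has a class
$$a_1F_1+a_2F_2+\sum\beta_KR_K,$$
and the tori show that *the $\beta_K$ are integers*.

Assume $J\subset\{1,2,3\}$. The plane $b_1b_2b_3$ corresponds to the unique relation $\sum_{i>3}x_il_i=0$, in which all $x_i\ne0$. Let $E\equiv(h-1)(F_1+F_2)$ be the divisor of $\sum_{i>3}x_ic_i$. It contains every curve mapped into this plane. It contains $R_K$ only if $K$ or its complement lies in $\{1,2,3\}$. This settles the case of the curves $R_K$.

Let $C$ be any other irreducible curve mapped onto $\varphi(R_J)$. The line $b_4b_5$ misses $\varphi(R_J)$. This is clear for $|J|=2$. For $|J|=3$, a common point would give a base point of a pencil in $\langle l_1,l_2,l_3\rangle$ defined over $\mathbb C(\mathcal M_h)$, against (F2). Hence $C\cdot R_{45}=0$, that is,
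$$a_1+a_2=(2h-2)\beta_{45}.$$

Let $\Theta$ be the pull-back of the theta divisor by $(p,q)\mapsto p-q$. It is nef, it has degree zero exactly on the curves $R_K$, and $\Theta\cdot F_1=\Theta\cdot F_2$. So $a_1+a_2>0$. It follows that $a_1+a_2\ge2h-2$, and hence $\Theta\cdot C\ge\Theta\cdot E$.

The effective divisor $E-C$ therefore consists of curves $R_K$, all different from $R_{45}$. This gives $E\cdot R_{45}=0$, whereas $E\cdot R_{45}=2h-2$. ∎

**4.2.** The closure $\Sigma_Y$ of $\varphi(S)$ is irreducible and contains several lines, so it is a surface.

**Theorem 4.2.1.** *(a) The map $\varphi:S\dashrightarrow\Sigma_Y$ is birational.*

*(b) Let $Y,Y'\subset\mathbb P^{h-1}$ be two curves with tuples as in 4.1, giving the same linear forms $l_1,\dots,l_m$. If $\Sigma_Y=\Sigma_{Y'}$, then $Y=Y'$.*

*Proof.* (a) Choose $J$ with $|J|=3$ such that $R_\emptyset$ is not mapped onto $Y_J$. Since $Y_J$ is not rational, no exceptional curve over $S$ dominates it. By 4.1.1, the only curve over $Y_J$ is $R_J$, and it maps birationally. So the degree $d$ of $\varphi$ equals its ramification index along $R_J$.

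By the Künneth formula, the holomorphic 1-forms on $S$ come from $\mathrm{Sym}^2Y$. They are therefore determined by their restrictions to $R_J$. If $\alpha$ is such a form, then $\varphi^*\mathrm{Tr}_\varphi\alpha$ is holomorphic and agrees with $d\cdot\alpha$ on $R_J$. Hence $\alpha$ is a pull-back from $\Sigma_Y$.

The ratios of the wedge products of these forms generate $\mathbb C(\mathrm{Sym}^2Y)$, because a general secant line of $Y$ is not a trisecant. Therefore
$$\mathbb C(\mathrm{Sym}^2Y)\subset\mathbb C(\Sigma_Y)\subset\mathbb C(S).$$
As $S\to\mathrm{Sym}^2Y$ is étale, $d=1$.

(b) By (a) there is a birational map $S\dashrightarrow S'$ over $\mathbb P^3$. It is an isomorphism, since neither surface contains a rational curve. By 4.1.1, it maps $R_{ij}$ to $R'_{ij}$ for all pairs $\{i,j\}$ but at most one. Each such pair gives an isomorphism $Y\to Y'$ preserving $l_i/l_j$. These isomorphisms coincide, since $Y$ has no automorphisms. The resulting isomorphism preserves all the ratios $l_i/l_j$, so $Y=Y'$. ∎

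## 5. The local picture near nodal curves

From now on $g\ge60$ and $n=g+5$. For a tuple $T=(\theta_1,\dots,\theta_n)$, the last $g+1$ hyperplanes of a general curve form a projective frame of the dual space. The coordinates of the first four in this frame define a rational map
$$\Phi_T=(a_1,a_2,a_3,a_4):\overline{\mathcal M}\dashrightarrow(\mathbb P^{g-1})^4.$$

**5.1. The limit configuration.** Consider a general point of $\Delta_\eta$, with stable curve $Y/(p\sim q)$, and a local equation $s=s_1$ as in 2.2. Divide the first coordinate of each gradient by $s$. By (1), the hyperplanes are then represented by
$$l_\theta=\begin{cases}(c_\theta,\ l_\theta^Y)+O(s)&\text{if }\theta(\eta)=0,\\[2pt](1,\ s\,u_\theta+O(s^2))&\text{if }\theta(\eta)=1.\end{cases}\tag{3}$$

In the first case $\theta$ induces an odd characteristic on $Y$, with gradient $l^Y_\theta$, and $c_\theta=\pm4\pi i\,\vartheta^Y_\theta(p-q)$. The signs for $\theta$ and $\theta+\eta$ are opposite. By [Fa, Ch. II], $c_\theta^2$ equals $l^Y_\theta(p)\,l^Y_\theta(q)$ up to a factor independent of $\theta$.

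In the second case $(1,u_\theta)$ is proportional to the normalized gradient at $s=0$, whose first coordinate is nonzero by 2.2.1(b).

*Any $g$ vectors $(c_\theta,l^Y_\theta)$ with distinct characteristics on $Y$ are linearly independent.* Indeed, by 2.2.1(a) the $l^Y_\theta$ satisfy only one relation. The $c_\theta$ do not satisfy it, because as functions of $(p,q)$ they have distinct monodromy characters.

**Definition.** The pair $(T,\eta)$ is *admissible* if $T$ is independent, $(\theta_3,\dots,\theta_n)$ has rank at least 8, $\eta\notin W_T$, and $\theta_i(\eta)=1$ exactly for $i=1,2$.

For the rest of this section $(T,\eta)$ is admissible. At $s=0$ we have $l_1=l_2=(1,0)$, and any $g$ of the vectors $l_1,l_3,\dots,l_n$ are independent. Thus $\Phi_T$ is regular at a general point of $\Delta_\eta$, and $a_1=a_2$ there.

**Lemma 5.1.1.** *Let $x(t)$ be an arc in $\overline{\mathcal M}$, with $x(0)$ general in $\Delta_\eta$ and $x(t)\in\mathcal M$ for $t\ne0$. Let $l'_1(t),\dots,l'_n(t)$ be holomorphic vectors which, for $t\ne0$, define a configuration projectively equivalent to that of $x(t)$. If $l'_3(0),\dots,l'_n(0)$ span $\mathbb C^g$, then $l'_1(0)$ and $l'_2(0)$ are linearly dependent.*

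*Proof.* Choose a basis among $l'_3(0),\dots,l'_n(0)$. In the corresponding basis write $l'_1=\sum\alpha_il'_i$ and $l'_2=\sum\beta_il'_i$, with holomorphic coefficients. The ratios $\alpha_i\beta_j/\alpha_j\beta_i$ are projective invariants. Computed from (3), they tend to 1. So $\alpha_i\beta_j=\alpha_j\beta_i$ at $t=0$. ∎

**5.2. Recovering the nodal curve.** Let $\widetilde\Phi_T$ be the lift of $\Phi_T$ to the blow-up of the locus $a_1=a_2$. Its restriction to $\Delta_\eta$ is a pair $(\Psi,\mu)$. Here $\Psi=(a_1,a_3,a_4)$, and $\mu$ is the tangent direction at $a_1$ given by $u_{\theta_1}-u_{\theta_2}$. This difference is nonzero by 2.2.1(b).

The characteristics $\theta_3,\dots,\theta_n$ induce on $Y$ a tuple as in 4.1, with $h=g-1$. It is free by 2.4.2. By (3), to give $\Psi$ is to give the configuration $(l_i^Y)_{i\ge3}$, together with the point $\varphi(c)\in\Sigma_Y$. Hence $\Psi$ is generically finite onto a hypersurface of $(\mathbb P^{g-1})^3$.

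**Proposition 5.2.1.** *Let $(T',\eta')$ also be admissible. Let $x:E\to\Delta_\eta$ and $x':E\to\Delta_{\eta'}$ be dominant, generically finite maps from an irreducible variety, with $\Psi\circ x=\Psi'\circ x'$. After applying an element of $Sp$ to $(T',\eta',x')$, we have*
$$\eta'=\eta,\qquad x'=x,\qquad\theta'_i=\theta_i\quad(i\ge3).$$
*If moreover $\mu\circ x=\mu'\circ x'$, then $\{\theta'_1,\theta'_2\}=\{\theta_1,\theta_2\}$.*

*Proof.* Fix a very general configuration $(l^Y_i)$ and a component of its fibre in $E$. This is a surface. On it the embedded curves $Y$ and $Y'$ are constant, by freeness, and it dominates both $S$ and $S'$. So $\Sigma_Y=\Sigma_{Y'}$. By 4.2.1, $Y=Y'$ and the two maps to $S$ agree.

Thus $x$ and $x'$ define the same stable curve, and we may assume $x'=x$ and $\eta'=\eta$. For $i\ge3$, each $\theta'_i$ is $\theta_i$ or $\theta_i+\eta$. The same alternative holds for all $i$, because the points $(c_i)$ agree. Applying the transvection in $\eta$ if necessary, we get $\theta'_i=\theta_i$.

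Finally, $\mu=\mu'$ says that $u_{\theta_1}-u_{\theta_2}$ is proportional to $u_{\theta'_1}-u_{\theta'_2}$. By 2.2.1(b), any four vectors $(1,u_\theta)$ with distinct odd characteristics are independent. So the two pairs coincide. ∎

Let $G$ be the stabilizer of $\eta,\theta_3,\dots,\theta_n$ and of the set $\{\theta_1,\theta_2\}$. Taking $T'=T$ gives the following.

**Corollary 5.2.2.** *The variety $\widetilde\Phi_T(\Delta_\eta)$ is birational to $\Delta_\eta/G$. Both it and $\Psi(\Delta_\eta)$ are generically finite over $\Delta_0\subset\overline M_g$, and hence are not uniruled.*

**5.3. The normal direction.** Let $T^*$ be obtained from $T$ by exchanging $\theta_1$ and $\theta_2$.

**Proposition 5.3.1.** *Let $x(t)$ and $x'(t)$ be arcs in $\overline{\mathcal M}$, not contained in $\Delta_\eta$, starting at the same general point of $\Delta_\eta$.*

*(a) If $\Phi_T\circ x=\Phi_T\circ x'$, then $x=x'$.*

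*(b) $\Phi_T\circ x\ne\Phi_{T^*}\circ x'$.*

*Proof.* The map $\Psi$ is an immersion at a general point of $\Delta_\eta$, and $a_1-a_2$ vanishes to order exactly one along $\Delta_\eta$. So $\Phi_T$ is an immersion at that point. This proves (a).

For (b), let $F$ be a rational function on $(\mathbb P^{g-1})^3$ with a simple zero along $\Psi(\Delta_\eta)$. For any odd $\theta$ with $\theta(\eta)=1$, let $a_\theta$ be the coordinates of $H_\theta$ in our frame. By (3),
$$F(a_\theta,a_3,a_4)=s\,\rho_\theta+O(s^2),\qquad\rho_\theta=A+B(u_\theta),$$
where the function $A$ and the linear form $B$ do not depend on $\theta$.

Up to an isomorphism, $B$ is the differential of $F$ along the first factor. It is nonzero, since otherwise $\Psi(\Delta_\eta)$ would be a union of projective spaces, against 5.2.2.

If (b) failed, the limit of $F(a_1,a_3,a_4)/F(a_2,a_3,a_4)$ would show that $\rho_{\theta_2}=\pm\rho_{\theta_1}$ identically on $\Delta_\eta$. Apply to this identity the stabilizer of $\eta,\theta_1,\theta_3,\dots,\theta_n$. We find that $B(u_\theta)$ takes the same value for all $\theta$ in the orbit of $\theta_2$. By (Q2), this orbit has at least $2^{g/2-4}\ge g$ elements. So $g$ of the vectors $(1,u_\theta)$ lie in a hyperplane, against 2.2.1(b). ∎

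**5.4. Existence of admissible pairs.**

**Lemma 5.4.1.** *Let $T,T'$ be independent tuples of length $n$. After reordering both in the same way, $(\theta'_3,\dots,\theta'_n)$ has rank at least 8 and $(T,\eta)$ is admissible for some $\eta$.*

*Proof.* By (Q1), the Gram matrices of $T$ and $T'$ based at the last index have nonsingular principal blocks of size 8. We shall move to the front two indices $i,j<n$ outside these blocks.

Put $q=\theta_n$, $v_k=\theta_k-\theta_n$ and $U=W_T^\perp$, so that $\dim U=g-4$. The vectors $\eta$ with $\langle\eta,v_k\rangle=1$ exactly for $k=i,j$ form a coset $\eta_0+U$. We need one with $q(\eta)=0$ and $\eta\notin W_T$.

Suppose that $U$ contains a nondegenerate subspace $U_1$ of dimension 4. Then $\eta_0+U_1$ contains at least six zeros of $q$ and at most one vector of $W_T$, and we are done.

Otherwise the radical $R=U\cap W_T$ has dimension at least $g-6$. The coordinates $x_k$ dual to the $v_k$ span $R^*$, so three of the permitted ones are independent on $R$. Among them choose $i,j$ such that $\langle\eta_0,\cdot\rangle=x_i+x_j$ differs on $R$ from both $0$ and $q$. Then the coset misses $W_T$, and $q$ is nonconstant on it. ∎

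## 6. Characterizing canonical curves by $g+5$ theta-hyperplanes

**6.1.** We can now prove the first assertion of the Main Theorem.

**Theorem 6.1.1.** *A general canonical curve of genus $g\ge60$ is the only nonsingular canonical curve having among its theta-hyperplanes those of any given $g+5$ independent odd theta-characteristics.*

*Proof.* Let $T,T'$ be tuples of length $n$, with $T$ independent. Let $Z\subset\mathcal M\times\mathcal M$ be an irreducible subvariety dominating the first factor, on which $\Phi_T\circ\mathrm{pr}_1$ and $\Phi_{T'}\circ\mathrm{pr}_2$ are defined and equal. We claim that $Z$ lies in the graph of an element of $Sp$ carrying $T$ to $T'$.

This suffices, since there are finitely many tuples. For general $X$, it gives an isomorphism $X\cong X'$ matching the characteristics. The projectivity inducing it fixes $g+5$ hyperplanes in general position, so it is the identity. The claim also proves the second theorem of the introduction.

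By (Q1) and 2.4.2, $T$ contains a free tuple, so $\Phi_T$ is generically finite. Hence both projections of $Z$ are dominant and generically finite.

*Step 1: $T'$ is independent.* Choose the ordering and $\eta$ as in 5.4.1. Take a nonsingular projective model of $Z$ with morphisms $x,x'$ to $\overline{\mathcal M}$, and a prime divisor $E$ on it with $x(E)=\Delta_\eta$.

Restrict the valuation of $E$ to the function field of the second factor. Since $\widetilde\Phi_{T'}\circ x'=\widetilde\Phi_T\circ x$, its residue field is a finite extension of the function field of $\widetilde\Phi_T(\Delta_\eta)$. By 5.2.2 it is not uniruled. So, by (F4), *$D=x'(E)$ is a divisor of $\overline{\mathcal M}$*. We identify $D$ by applying 5.1.1 to a general arc transverse to $E$.

The divisor $D$ is not interior. Otherwise the limit hyperplanes $l'_3,\dots,l'_n$ would span by 2.3.1, while $l'_1$ and $l'_2$ would be distinct hyperplanes.

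The map $\widetilde\Phi_{T'}$ is $G_{T'}$-invariant and, by 5.2.2, maps $D$ dominantly to $\Delta_\eta/G$. So 3.3.1(b) gives $D=\Delta_{\eta'}$ with $\eta'\notin W_{T'}$.

If $\theta'_i(\eta')=1$ for some $i\ge3$, then by 2.2.1(b) the normalized gradients $l'_3,\dots,l'_n$ span and $l'_1,l'_2$ are independent. This again contradicts 5.1.1. Hence $\theta'_i(\eta')=0$ for all $i\ge3$.

Now represent the hyperplanes as in (3). The vectors $l'_3,\dots,l'_n$ span at $s=0$, so $l'_1$ and $l'_2$ are proportional there. By (3), this happens only if $\theta'_1(\eta')=\theta'_2(\eta')=1$. Therefore *$(T',\eta')$ is admissible*.

By 5.2.1, after applying an element of $Sp$ to the second factor, $x$ and $x'$ agree on $E$ and $T'$ is either $T$ or $T^*$. By 5.3.1(b) it is $T$, and by 5.3.1(a) we have $x=x'$. This proves the claim in this case.

*Step 2: $T'$ cannot be dependent.* Step 1 with $T'=T$ shows that $\Phi_T$ maps $\mathcal M/G_T$ birationally onto its image. For any $T'$ as above, the images of $\Phi_{T'}$ and $\Phi_T$ have the same closure. So $\mathcal M/G_{T'}$ dominates $\mathcal M/G_T$. By 3.3.1(a), $T'$ is independent. ∎

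**6.2.** It remains to show that the number of hyperplanes cannot be lowered.

**Proposition 6.2.1.** *Let $X$ be a general canonical curve of genus $g\ge4$. Any $g+4$ of its theta-hyperplanes are theta-hyperplanes of a nonsingular canonical curve $X'\ne X$.*

*Proof.* Let $T$ be the corresponding tuple. If $T$ is not free, the map of 2.4 has fibres of positive dimension, and there are infinitely many $X'$.

Suppose that $T$ is free. Start from an Aronhold set, and apply 2.4.1 once with the indices $1,2,3$ and afterwards with $4,5,6$. We obtain a free tuple in genus $g$ whose Gram matrix has both 0 and 1 off the diagonal. Some reordering $T'$ of it is therefore not conjugate to $T$.

The given hyperplanes are general, so they are the hyperplanes of $T'$ on some curve $X'$. If $X'$ were equal to $X$, the change of level structure would carry $T$ to $T'$. ∎
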